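\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\HH{{\mathbb H}}
\def\eps{\varepsilon}
\def\ii{{\rm i}}
\def\ee{{\rm e}}
\def\id{{\rm id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Uniform Cusps in the Double Standard Family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banerjee, Buff, Canela and Epstein showed that each tongue of the family $x\mapsto 2x+a+\frac b\pi\sin(2\pi x)$ is an ordinary cusp in some neighborhood of its tip. We prove a version of this theorem which holds on the whole tongue, with constants independent of the tongue. If the tip is at height $b_T$, the width of the tongue at every height $b\in(b_T,1]$ is $(b-b_T)^{3/2}/\Sigma$ up to a universal factor, where $\Sigma\geq1$ is the sum of the reciprocal derivatives along the attracting cycle. We also determine $1-b_T$ up to a universal factor.
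\end{abstract}

\maketitle

\section*{Introduction}

The double standard maps of Misiurewicz and Rodrigues \cite{MR1} are the maps of $\R/\Z$ given by
\[F_\lambda(x):=2x+a+\frac b\pi\sin(2\pi x),\qquad \lambda:=(a,b)\in\R/\Z\times[0,1].\]
A \emph{tongue} is a component of the set of parameters having an attracting cycle in the circle. We take for granted the following picture (see \cite{MR1,MR2,D} and the introduction of \cite{BBCE}). Each $F_\lambda$ has at most one non-repelling cycle in the circle. A tongue of period $p$ has the form
\[T=\{b_T<b\leq1,\ a^-(b)<a<a^+(b)\}\quad\text{with}\quad b_T\in[1/2,1).\]
The two graphs meet at the \emph{tip} $\lambda_T$. Along them there is a parabolic cycle of period $p$, whose points are triple zeros of $F_\lambda^p-\id$ at the tip and double zeros elsewhere. One parameter of $T$, the \emph{center}, has a superattracting cycle. For $\lambda\in T$, a single component of the complex immediate basin contains both critical points. The point $x_\lambda$ of the cycle in this component is called \emph{distinguished}.

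Banerjee, Buff, Canela and Epstein \cite{BBCE} proved that $\partial T$ has the equation $\alpha^2=\beta^3$ in some system of coordinates near $\lambda_T$. Tongues are also known to be simply connected \cite{BBM}, and transversality at non-degenerate parabolic cycles holds in many families \cite{LSS}. These results treat one cycle at a time. They do not estimate how sharp the cusp is, or how far from the tip the exponent $3/2$ remains valid. We answer both questions for all tongues at once. For $\lambda\in T$, set
\[\Sigma(\lambda):=\sum_{k=0}^{p-1}\frac1{(F_\lambda^k)'\bigl(F_\lambda(x_\lambda)\bigr)}\quad\text{and}\quad D(\lambda):=(F_\lambda^{p-1})'\bigl(F_\lambda(x_\lambda)\bigr).\]
The first quantity is the usual transversality sum, compare \cite[\S3]{BMR}. Let $\ell_T(b):=a^+(b)-a^-(b)$ be the width of $T$ at height $b$, and let $\rho_T(b)$ be the smallest multiplier of the attracting cycle at this height.

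\begin{theorem}\label{theo:main}
For every tongue $T$, there are real-analytic functions $a_T$ and $\kappa_T>0$ on a neighborhood of $[b_T,1]$ such that, in the coordinates
\[\alpha:=\kappa_T(b)\bigl(a-a_T(b)\bigr)\quad\text{and}\quad\beta:=b-b_T,\]
we have $T=\{\alpha^2<\beta^3,\ b\leq1\}$. Moreover, there is a constant $K$ such that for every tongue $T$ and every $\lambda=(a,b)\in T$, the three numbers
\[\frac{\kappa_T(b)}{\Sigma(\lambda)},\qquad (1-b_T)\,D(\lambda)\qquad\text{and}\qquad\bigl(1-\rho_T(b)\bigr)\frac{1-b_T}{b-b_T}\]
belong to $[1/K,K]$.
\end{theorem}

Since $\ell_T=2\beta^{3/2}/\kappa_T$ and $\Sigma\geq1$, we obtain the following.

\begin{corollary}
For every tongue $T$ and every $\lambda=(a,b)\in T$,
\[\frac2K\,\frac{(b-b_T)^{3/2}}{\Sigma(\lambda)}\leq\ell_T(b)\leq2K\,\frac{(b-b_T)^{3/2}}{\Sigma(\lambda)}\leq2K(b-b_T)^{3/2}.\]
\end{corollary}

In particular, $\Sigma$ varies by a universally bounded factor on each horizontal slice of a tongue. We expect the same between different slices, but we do not prove it.

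Our proof uses neither quadratic differentials nor the main theorem of \cite{BBCE}. It rests on the fact that when $b$ is real and $\im a>0$, the map pushes the real axis upwards. This also underlies Arnold's complex rotation numbers \cite{BG}. Here it yields distortion estimates in parameter space. We use the deformations of Dezotti \cite{D} and a variant of those in \cite{BBM}. We also use the two complex attracting cycles which appear near a tip, a bifurcation studied for Blaschke products in \cite{CFG}.

In \S\ref{sec:family}, we introduce the complex family. In \S\ref{sec:bounds}, we prove real bounds which control the dependence on $a$. In \S\ref{sec:half}, we study the half-planes. In \S\ref{sec:axis}, we treat the part of the tongue away from the tip, and in \S\ref{sec:tip} the part near the tip. We match the two parts in \S\ref{sec:end}. Three classical tools are stated in Appendix \ref{sec:app}.

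\section*{Notation}

We write $f^n$ for the $n$-th iterate, $Sf$ for the Schwarzian derivative, and $\HH^\pm$ for the upper and lower half-planes. If $I$ is an interval, $I^{[c]}$ is the set of complex points within $c|I|$ of $I$. The letters $c$ and $C$ denote small and large positive constants which may change from line to line. \emph{They never depend on the tongue or on its period.} The same holds for the constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$.

\section{The complex family\label{sec:family}}

\subsection{Preliminaries}

After translating $x$ and $a$ by $1/2$ and lifting, we work with the entire maps
\[f_{a,b}(z):=2z+a-\frac b\pi\sin(2\pi z),\qquad(a,b)\in\C\times\C^*.\]
Cycles are understood modulo $\Z$. The critical points are $\pm\ii\delta+\Z$, where $b\cosh(2\pi\delta)=1$. For $b\in[1/2,1]$ we take $\delta\geq0$, so that $\delta^2\asymp1-b$. We write $\delta_T$ for the value of $\delta$ at $b_T$.

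The induced map of $\C/\Z$ is a covering over the complement of its critical values \cite[\S1]{BBCE}. So every attracting cycle, and every cycle of parabolic petals, attracts a critical point. If an immediate attracting basin contains a single critical point, possibly double, then its components are simply connected.

Let $x_0$ be a real point of period $p$ of a real map with $b\leq1$, say $f^p(x_0)=x_0+m$. The \emph{return map} at $x_0$ is $G=G_{a,b}:=f_{a,b}^p-m$. On the real axis,
\begin{equation}\label{eq:da}
\partial_aG(x)=\sum_{j=1}^p(f^{p-j})'\bigl(f^j(x)\bigr)\geq1.
\end{equation}
So each real $x$ is fixed by $G_{a,b}$ for a unique real $a=:\phi(x,b)$. If $\rho(x,b)$ is its multiplier, then
\begin{equation}\label{eq:phi}
\partial_x\phi=(1-\rho)/\partial_aG.
\end{equation}
As $a$ runs through the slice of $T$ at height $b$, a point $x_0$ of the attracting cycle therefore runs through a component $X_b$ of $\{\rho(\cdot,b)<1\}$. For $a$ in the slice and $x\in X_b$, the sign of $G_{a,b}(x)-x$ is that of $x_0-x$. Hence $X_b$ is contained in the immediate basin of $x_0$.

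\subsection{Deformations}

The next lemma is standard, compare \cite[\S3]{D}.

\begin{lemma}\label{lem:surgery}
Let $t$ range over a simply connected domain with base point $t_0$. Let $\tilde f_t$ be quasiregular maps which agree with $f=f_{a,b}$ outside a horizontal strip, satisfy $\tilde f_t(z+1)=\tilde f_t(z)+2$, and have two critical points modulo $\Z$, counting multiplicities. Let $\mu_t$ be $1$-periodic $\tilde f_t$-invariant Beltrami coefficients, holomorphic in $t$. Assume $\tilde f_{t_0}=f$ and $\mu_{t_0}=0$. Then there are integrating maps $\psi_t$, holomorphic in $t$ and commuting with $z\mapsto z+1$, such that $\psi_{t_0}=\id$ and $\psi_t\circ\tilde f_t\circ\psi_t^{-1}=f_{a(t),b(t)}$, with $a(t)$ and $b(t)$ holomorphic. If $\tilde f_t$ and $\mu_t$ are symmetric about $\R$, then $\psi_t$, $a(t)$ and $b(t)$ are real.
\end{lemma}

\begin{proof}
First normalize $\psi_t$ to fix $0$ and $1$. The conjugated map is $2z+Q_t(\ee^{2\pi\ii z})$ with $Q_t$ holomorphic in $\C^*$. By quasisymmetry and periodicity, $\psi_t^{\pm1}$ grows at most linearly, so $Q_t$ is a Laurent polynomial. It has poles at $0$ and $\infty$, because $f$ is not injective on any half-plane. Counting critical points, both poles are simple. Evaluating the conjugacy relation at three points outside the strip shows that the three coefficients of $Q_t$ are holomorphic in $t$. A translation depending holomorphically on $t$, and real in the symmetric case, makes the two extreme coefficients opposite.
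\end{proof}

Assume $f$ has an attracting cycle with multiplier $\rho\neq0$ and linearizing map $\zeta$. For $\re\sigma>-1$, the Beltrami coefficient of $\zeta|\zeta|^\sigma$ spreads to an invariant one on the basin. We call the resulting deformation the \emph{stretching with exponent $\sigma$}. It changes the multiplier to $\rho|\rho|^\sigma$.

\begin{lemma}\label{lem:coords}
If $f$ has two attracting cycles with nonzero multipliers, these multipliers are local coordinates in parameter space. If $f$ has an attracting cycle with multiplier $\rho>0$, the points $\pm\ii\delta$ lie in one component of its immediate basin, and $\zeta(\pm\ii\delta)=\pm\ii$, then $\rho$ and $\zeta(\ii\delta)/\zeta(-\ii\delta)$ are local coordinates.
\end{lemma}

\begin{proof}
It suffices to find a holomorphic right inverse. In the first case, stretch the two cycles independently. In the second case, use the Beltrami coefficient of $\zeta|\zeta|^\sigma\exp(\sigma'\im\zeta/|\zeta|)$. It gives the two functions the values $\rho^{1+\sigma}$ and $-\ee^{2\sigma'}$.
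\end{proof}

\section{Real bounds\label{sec:bounds}}

In this section $f=f_{a,b}$ is real with $0<b\leq1$. For a compact interval $I_0$, set $I_j:=f^j(I_0)$ and consider the property
\begin{equation}\label{eq:R}
\bigl|(f^{j-i})'\bigr|\leq C\frac{|I_j|}{|I_i|}\quad\text{on }I_i^{[1/C]},\quad\text{for }0\leq i\leq j\leq n.
\end{equation}
We call $I_0,\ldots,I_{2p}$ a \emph{regular chain} if \eqref{eq:R} holds with $n=2p$, and if $|I_{j+p}|\asymp|I_j|$ and $\dist(I_{j+p},I_j+\Z)\lesssim|I_j|$ for $0\leq j\leq p$. We then set
\[\omega:=\Bigl(\sum_{j=1}^p\frac1{|I_j|}\Bigr)^{-1}.\]

\subsection{Pulling back intervals}

Assume $b\geq1/2$. Set $\eps:=1-b$, $\tau(x):=\sqrt\eps+\dist(x,\Z)$ and $Z:=[-\sqrt\eps,\sqrt\eps]+\Z$. Since $f'=2\eps+4b\sin^2(\pi x)$, we have $f'\asymp\tau^2$ on $\R$. On the disk of center $x$ and radius $c\tau(x)$, we have $|f''/f'|\lesssim1/\tau(x)$ and $|Sf|\lesssim1/\tau(x)^2$. For intervals of bounded length,
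\begin{equation}\label{eq:step}
|f(I)|\asymp|I|\max_I\tau^2\quad\text{and}\quad|f'|\lesssim|f(I)|/|I|\ \text{ on }I^{[1]}.
\end{equation}
Finally,
\[(f')^2Sf=8\pi^2b\bigl(2\cos2\pi x+b\cos^22\pi x-3b\bigr)\leq16\pi^2b\bigl(\eps-2\sin^2\pi x\bigr),\]
so $Sf\leq-c/\tau^2$ on $\R\smallsetminus Z$.

\begin{lemma}\label{lem:pull}
Assume $b\geq1/2$. Let $\hat I_j:=f^{j-n}\bigl(I_n^{[1]}\cap\R\bigr)$ for $0\leq j\leq n$, and assume that these intervals cover each point of $\R/\Z$ at most $M$ times. Then \eqref{eq:R} holds. In addition, if $y\in I_i$ and $\tau\bigl(f^{m-i}(y)\bigr)\gtrsim|I_m|$ for $i\leq m<j$, then $(f^{j-i})'(y)\gtrsim|I_j|/|I_i|$. The constants depend on $M$.
\end{lemma}

\begin{proof}
Call $j$ special if $\hat I_j$ meets $Z$ and $|\hat I_j|\geq\sqrt\eps$. Such an interval meets $\{0,\pm\sqrt\eps\}+\Z$, so there are at most $3M$ special indices. The orbit thus splits into a bounded number of blocks, each being a special step or a run of non-special steps. Consider a block going from index $k$ to index $l$, with $\hat I_l\supset I_l^{[c]}\cap\R$. We show that the conclusions hold within the block, and that $\hat I_k\supset I_k^{[c']}\cap\R$. The lemma follows by going backwards through the blocks and composing.

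For a special step, use \eqref{eq:step}. In a run, the intervals $\hat I_m$ which meet $Z$ have total length at most $4M\sqrt\eps$, and $|f''/f'|\lesssim1/\sqrt\eps$ on them. On the others, $Sf<0$. So the Koebe principle (\S\ref{app:koebe}) applies. It gives intervals $I'_m\supset I_m^{[c']}\cap\R$ inside $\hat I_m$, which are mapped onto one another with bounded distortion. This proves the estimates on the real axis. It also shows that $\tau$ is comparable to a constant $\tau_m$ on $I'_m$, for $m<l$.

Fix $k\leq i<j\leq l$, set $h:=f^{j-i}$ and $E:=\sum_{m=i}^{j-1}(|I_m|/\tau_m)^2$, and rescale so that $|I_i|=|I_j|=1$. The chain rule for Schwarzian derivatives gives $-Sh\geq cE-C$ on $I_i'$. The function $q:=(h')^{-1/2}$ satisfies $q\asymp1$ and $q''=-qSh/2\geq cE-C$ on $I_i'$. Hence $E\lesssim1$, and $q'$ is bounded on $I_i$. So is $h''/h'$.

Now let $x\in I_i$. We show by induction on $j$ that $|h'|\leq2h'(x)$ on a disk of center $x$ and small fixed radius. If this holds for the previous iterates, they send the disk to within $c\tau_m$ of the orbit of $x$, so that $|Sh|\lesssim E\lesssim1$ on the disk. The equation $(h''/h')'=Sh+\frac12(h''/h')^2$ then bounds $h''/h'$ on the disk, independently of its small radius. This completes the induction.
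\end{proof}

\subsection{Non-repelling cycles}

We use the classical smallest interval argument; see \cite{MS}, and \cite{LS} for bounds in the presence of an inflection point. Let $x_j:=f^j(x_0)$ be a real non-repelling cycle of period $p$, so that $b\geq1/2$. Set $P:=\{x_0,\ldots,x_{p-1}\}+\Z$. Let $G_j$ be the return map at $x_j$, and let $K_j$ be the convex hull of its real fixed points. Note that $f(K_j)=K_{j+1}$.

\begin{proposition}\label{prop:chain}
There is a regular chain with $I_j\supset K_j$ and $|I_p|\geq(1+c)|I_0|$ which satisfies the conclusions of Lemma \ref{lem:pull}. Moreover $|I_j|\lesssim1$, and
\begin{equation}\label{eq:sep}
\dist\bigl(K_j,P\smallsetminus\{x_j\}\bigr)\gtrsim|I_j|\quad\text{for }0\leq j\leq p.
\end{equation}
\end{proposition}

\begin{proof}
We first claim that $K_j\cap P=\{x_j\}$. If $y\in K_j\cap P$, its orbit under $G_j$ is monotone and bounded in the discrete set $P$, so $G_j(y)=y$. Write $y=H(x_j)$ with $H=f^k+m$. The maps $H\circ G_j$ and $G_j\circ H$ differ by an integer and agree at $x_j$, so they are equal. Thus $H$ preserves $K_j$, and the same argument gives $H(x_j)=x_j$. This proves the claim. It follows that for $y\in P\smallsetminus\{x_j\}$, the integer $G_j(y)-y$ is nonzero and has the sign of $y-x_j$.

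Choose $n\in[2p,3p)$ so that the interval $J^+$ bounded by the two neighbors of $x_n$ in $P$ is as short as possible. Then $|G_n(J^+)|\geq|J^+|+2\geq2|J^+|$. By continuity, there is an interval $J$ with $K_n\subset J\subset J^+$ and $|G_n(J)|=2|J|>0$. Set $I_n:=G_n(J)\supset J$ and $I_j:=f^{j-n}(I_n)$.

By minimality of $J^+$, the interval $\hat I_n$ contains at most $14$ points of $P$. So does each $\hat I_j$, and one of them is $x_j$. Hence Lemma \ref{lem:pull} applies with $M=84$. For $j\leq p$, an integer translate of $I_j$ lies in $I_{j+p}$, and $f^{n-j-p}$ maps it onto $J$, which fills half of $I_n$. By \eqref{eq:R}, both this translate and its complement fill a definite part of $I_{j+p}$. So $1+c\leq|I_{j+p}|/|I_j|\leq C$.

Finally, $G_j'$ is bounded on $I_j^{[c]}$ and $G_j$ fixes the endpoints of $K_j$. So $|G_j(y)-y|<1$ within $c|I_j|$ of these endpoints, which gives \eqref{eq:sep}.
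\end{proof}

\subsection{Perturbing a regular chain}

\begin{lemma}\label{lem:perturb}
Let $(I_j)$ be a regular chain for $f$. Set $f_s:=f_{a+s\omega,b}$ for $s\in\C$, $|s|\leq c$.
\begin{enumerate}
\item We have $|f_s^{j-i}-f^{j-i}|\lesssim|s||I_j|$ on $I_i^{[c]}$. For real $s$, the intervals $f_s^j(I_0)$ form a regular chain for $f_s$.
\item If $s$ and $x\in I_0^{[c]}$ are real and $(f_s^p)'(x)\geq1/2$, then $(f_s^j)'(x)\asymp|I_j|/|I_0|$ for $j\leq p$, and $\partial_af_s^p(x)\asymp|I_0|/\omega$.
\item If a real $2$-quasiconformal map of $\C$ commutes with $z\mapsto z+1$ and conjugates $f$ to another map of the family, it sends $(I_j)$ to a regular chain.
\end{enumerate}
\end{lemma}

\begin{proof}
With $z_m:=f_s^{m-i}(z)$, we have
\[f_s^{j-i}(z)-f^{j-i}(z)=\sum_{m=i+1}^j\bigl(f^{j-m}(z_m)-f^{j-m}(z_m-s\omega)\bigr).\]
By induction on $j$, the points $z_m$ and $z_m-s\omega$ lie in $I_m^{[1/C]}$, and the sum is at most $C|s|\omega|I_j|\sum_m1/|I_m|\lesssim|s||I_j|$. Cauchy's estimate then gives \eqref{eq:R} for $f_s$, which proves (1). In (2), $(f_s^p)'(x)\geq1/2$ is the product of two factors bounded by $C|I_j|/|I_0|$ and $C|I_0|/|I_j|$. So each factor is comparable to its bound, and we conclude with \eqref{eq:da}. For (3), note that up to constants, \eqref{eq:R} means that $f^{j-i}\bigl(I_i^{[c]}\bigr)\subset I_j^{[C]}$. Quasisymmetry preserves this, as well as the other two conditions.
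\end{proof}

\section{Half-planes\label{sec:half}}

Let $f$ be real with $0<b\leq1$, and let $\xi$ be a real repelling periodic point. Let $N$ be a subset of a horizontal strip which contains the critical points, avoids the orbit of $\xi$, and satisfies $f(N)\subset N=N+1$. A \emph{partial conjugacy} from $f$ to $f_{a',b'}$ is a quasiconformal map $\psi$ of $\C$, commuting with $z\mapsto z+1$, such that $\psi\circ f=f_{a',b'}\circ\psi$ outside $N$.

\begin{lemma}\label{lem:paths}
Let $\psi$ be a partial conjugacy with $b'\in\R$ and $\im a'\geq0$. Then there are paths $\Gamma\subset\HH^-\smallsetminus N$ which start arbitrarily close to $\xi$, along which $\im z\to-\infty$, and such that $\psi(\Gamma)\subset\HH^-$.
\end{lemma}

\begin{proof}
Choose $Y$ so that $H:=\{\im z<-Y\}$ avoids $N$ and $\psi(H)\subset\HH^-$. Let $q$ be the period of $\xi$, let $G$ be the return map and let $\rho>1$ be the multiplier. Let $L$ be the real entire function with $L(0)=\xi$, $L'(0)=1$ and $L(\rho z)=G(L(z))$. Let $\Omega\subset\HH^-$ be the component of $\{\im L<0\}$ which contains a lower half-disk centered at $0$. By the Phragm\'en--Lindel\"of principle, $\im L$ is unbounded on $\Omega$. Choose $z\in\Omega$ with $L(z)\in H$, and set $z_n:=L(z/\rho^n)$, so that $z_n\to\xi$.

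For $0\leq j\leq nq$, the connected set $f^j\circ L(\Omega/\rho^n)$ meets $\HH^-$. It avoids $\R$, because $\R$ is invariant. So $f^j(z_n)\in\HH^-$. Let $\Gamma_{nq}$ be the vertical ray going down from $f^{nq}(z_n)\in H$, and let $\Gamma_j$ be its lift under $f^{nq-j}$ starting at $f^j(z_n)$. Each $\Gamma_j$ avoids $N$ and $\R$. Since $\im f$ is bounded on horizontal strips, the imaginary part tends to $-\infty$ along $\Gamma_j$, hence along $\psi(\Gamma_j)$.

We have $\psi(\Gamma_{nq})\subset\HH^-$. If $\psi(\Gamma_{j+1})\subset\HH^-$, then $\psi(\Gamma_j)$ avoids $\R$, because $f_{a',b'}(\R)=\R+a'$ avoids $\HH^-$. So $\psi(\Gamma_j)\subset\HH^-$, and we may take $\Gamma:=\Gamma_0$.
\end{proof}

When $\im a'\leq0$, the symmetric statement holds in $\HH^+$.

\begin{corollary}\label{cor:real}
If $\psi$ is a partial conjugacy and $b'$ and $\psi(\xi)$ are real, then $a'$ is real.
\end{corollary}

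\begin{proof}
Say $\im a'\geq0$. The lemma applied to $f(\xi)$ gives $\im a'=\im\psi\bigl(f(\xi)\bigr)\leq0$.
\end{proof}

\begin{corollary}\label{cor:wind}
Let $(\psi_s)_{s\in[0,1]}$ be a continuous family of uniformly quasiconformal partial conjugacies with $\psi_0=\id$. Let $e_s\in\psi_s(N)$ be continuous, with $\im e_0\geq0$ and $\im e_1\geq0$. If $b'\in\R$ and $\im a'\geq0$ for $s=1$, then the argument of $\psi_s(\xi)-e_s$ changes by at most $\pi$ between $s=0$ and $s=1$.
\end{corollary}

\begin{proof}
Take a path $\Gamma$ given by the lemma for $\psi_1$. The function $\psi_s(z)-e_s$ does not vanish on $[0,1]\times\Gamma$. It takes values in $\HH^-$ when $s=0$, when $s=1$, and when $z$ is far along $\Gamma$. So at the starting point of $\Gamma$, its argument changes by less than $\pi$. Let this point tend to $\xi$.
\end{proof}

\section{The axis of a tongue\label{sec:axis}}

\subsection{Construction}

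Let $f$ be the center of $T$, so that the distinguished point is $x_0=0$. Let $U_j$ be the component of the basin containing $x_j$. There are real conformal maps $\varphi_j:\DD\to U_j$, for $j=0,1$, with $\varphi_0'(0)>0$ and $f\circ\varphi_0(z)=\varphi_1(z^3)$, such that $\varphi_0$ conjugates $z^3$ to $G$. The right endpoint $\xi$ of $U_0\cap\R$ is a repelling fixed point of $G$.

We record a consequence of Proposition \ref{prop:chain}. If a parameter in $T$ has multiplier at most $1-c$, then by \eqref{eq:R} the basin contains a disk of radius $c'|I_j|$ around $x_j$. Its real trace around $x_j$ lies in $K_j\subset I_j$. So whenever $U_j$ is simply connected,
\begin{equation}\label{eq:radius}
\text{conformal radius of }(U_j,x_j)\ \asymp\ \dist(x_j,\partial U_j)\asymp|U_j\cap\R|\asymp|I_j|.
\end{equation}
In particular, $\xi\asymp\varphi_0'(0)$.

Fix a smooth function $\chi$ equal to $1$ on $[0,1/3]$ and to $0$ on $[1/2,1]$. For $|t|<2t_0$, with $t_0$ a small constant, replace $f$ on $U_0$ by
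\[\varphi_0(z)\mapsto\varphi_1\bigl(z^3+t^2\chi(|z|)z\bigr),\]
and do the same on the translates of $U_0$. The new return map sends $\varphi_0(\{|z|\leq1/2\})$ into $\varphi_0(\{|z|<1/3\})$, where it is holomorphic. Pulling back the standard structure from there gives an invariant Beltrami coefficient, holomorphic in $t$. Lemma \ref{lem:surgery} provides parameters $\lambda(t)=\bigl(a(t),b(t)\bigr)$ and $2$-quasiconformal maps $\psi_t$. These are partial conjugacies, where $N$ consists of the forward images of $\varphi_0(\{|z|\leq1/2\})$ and their translates. The new map has multiplier $t^2$ and critical points
\[\pm\ii\delta(t):=\psi_t\circ\varphi_0\bigl(\pm\ii t/\sqrt3\bigr).\]
The symmetry $z\mapsto-z$ induces a conformal involution of $\psi_t(U_0)$ which commutes with the return map. So for $t\neq0$, the linearizing map takes opposite values at the critical points.

Now stretch $f_{\lambda(t_0)}$ with exponent $\sigma$, and put $t:=t_0^{1+\sigma}$. The multiplier is again $t^2$, and the involution persists. By Lemma \ref{lem:coords}, the two families coincide near $t_0$. Thus $\lambda(t)$, $\delta(t)$ and $\xi(t):=\psi_t(\xi)$ extend holomorphically to the star-shaped domain
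\[\mathcal D:=\{|t|<2t_0\}\cup\{0<|t|<1,\ |\arg t|<\pi/4\},\]
which does not depend on $T$. For $t\in(0,1)$ we have $\delta(t)>0$, so that $\lambda(t)\in T$. We call the curve $\lambda\bigl([0,1)\bigr)$ the \emph{axis} of $T$, and set $d_T:=\delta'(0)$.

\subsection{Distortion along the axis}

\begin{lemma}\label{lem:normal}
We have $d_T>0$. On each compact subset of $\mathcal D$, the function $\log\dfrac{\delta(t)}{d_Tt}$ is bounded independently of $T$.
\end{lemma}

\begin{proof}
For $|t|<2t_0$, the map $\psi_t\circ\varphi_0$ is conformal on $\{|z|<1/3\}$. By Koebe's theorem and quasisymmetry, $|\delta(t)/t|$ and $|\xi(t)\mp\ii\delta(t)|$ are all comparable to $|(\psi_t\circ\varphi_0)'(0)|$. So $d_T>0$, and the functions
\[R^\pm(t):=\frac t{\delta(t)}\bigl(\xi(t)\mp\ii\delta(t)\bigr)\]
satisfy $|R^\pm|\asymp1$. By quasisymmetry of the stretching, this remains true on each compact subset of $\mathcal D$. Since $R^\pm(0)>0$, their arguments are also bounded on compact subsets. Here, all arguments are continued from the value $0$ at $t=0$.

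Fix a star-shaped compact subset of $\mathcal D$, and let $t$ be a point of it with $\delta(t)>0$. Then $b(t)$ is real. Our construction joins $f$ to $f_{\lambda(t)}$ by a continuous family of partial conjugacies. Corollary \ref{cor:wind} or its symmetric version shows that one of the two numbers $\arg\bigl(\xi(t)\mp\ii\delta(t)\bigr)$ lies in $[-\pi,\pi]$. Hence
\[\delta(t)>0\quad\Longrightarrow\quad\bigl|\arg\bigl(\delta(t)/t\bigr)\bigr|\leq C.\]
Along a ray from $0$, the argument of $t$ is constant. If $|\arg(\delta(t)/t)|$ exceeded $C+2\pi$ on the ray, there would be a point with $\delta(t)>0$ where it exceeds $C$. So the function in the statement has bounded imaginary part on compact subsets. As it vanishes at $0$, the lemma follows.
\end{proof}

For $t\in[0,1)$, we again write $U_j$ for the components of the immediate basin of $f_{\lambda(t)}$, with $U_0$ the distinguished one. They are simply connected, and $f^{j-i}:U_i\to U_j$ is conformal for $1\leq i\leq j\leq p$. Thanks to the involution, a real Riemann map conjugates the return map on each $U_j$ to the odd Blaschke product
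\[B_t(z):=z\,\frac{z^2+t^2}{1+t^2z^2}.\]
For $y\in(-1,1)$, the point $B_t(y)$ lies between $0$ and $y$, within $(1-t^2)(1-y^2)$ of $y$. By the Koebe one-quarter theorem,
\begin{equation}\label{eq:move}
|G_j(x)-x|\leq4(1-t^2)\,|U_j\cap\R|\quad\text{for }x\in U_j\cap\R.
\end{equation}
As $t\to1$, the intervals $U_j\cap\R$ must therefore shrink to points, since no return map is the identity. So three fixed points collide, and $\lambda(t)\to\lambda_T$.

\subsection{Slices away from the tip}

\begin{proposition}\label{prop:deep}
Fix $t_*<1$, and allow constants to depend on $t_*$. For $t\in[0,t_*]$, the interval $U_0\cap\R$ has length comparable to $d_T$ and lies within $O(d_T)$ of $0$. For every $\lambda\in T$ at height $b:=b(t)$,
\[\ell_T(b)\,\Sigma(\lambda)\asymp d_T^3\quad\text{and}\quad D(\lambda)\asymp d_T^{-2}.\]
\end{proposition}

\begin{proof}
Let $f:=f_{\lambda(t)}$, and let $(I_j)$ be given by Proposition \ref{prop:chain}. The critical points of $B_t$ in $\DD$ are $\pm\ii y$ with $y\asymp t$ and $1-y\gtrsim1$. By Koebe's theorem and \eqref{eq:radius},
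\[\delta\asymp t|I_0|\quad\text{and}\quad|\ii\delta-x_0|\lesssim|I_0|\asymp\dist(\ii\delta,\partial U_0).\]
Lemma \ref{lem:normal} then gives $|I_0|\asymp d_T$ (for $t=0$, note that $d_T=\varphi_0'(0)/\sqrt3$). This proves the first assertion. By \eqref{eq:step}, $|I_1|\asymp d_T^3$.

Let $0<m<p$ and let $x$ be a real point of $U_m+\Z$ with $|x|\leq1/2$. Since $x\notin U_0$, we have $\tau(x)\asymp|x-\ii\delta|\gtrsim|\ii\delta-x_0|$. So $\tau(x)\gtrsim|x-x_0|\gtrsim|I_m|$ by \eqref{eq:sep}. Set $L_j:=\log(f^j)'$. By Lemma \ref{lem:pull} and Cauchy's estimate,
\begin{equation}\label{eq:L}
(f^j)'\asymp|I_{j+1}|/|I_1|\quad\text{and}\quad|L_j'|\lesssim1/|I_1|\quad\text{on }U_1\cap\R,\text{ for }0\leq j<p.
\end{equation}

Now let $\lambda=(a',b)\in T$. Let $(x'_j)$ be the orbit of its distinguished point $x_0'\in X_b\subset U_0$, and set $y_j:=f^{1-j}(x_j')$. Then $f^{j-1}$ sends $y_{j-1}$ and $y_j$ to two points which differ by $a'-a(t)$. So $y_0,\ldots,y_p$ is a monotone sequence. It goes from $f(x'_0)$ to $f\circ G^{-1}(x_0')$, and so stays in $U_1\cap\R$. Therefore
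\[|I_1|\geq\sum_{j=1}^p|y_j-y_{j-1}|\gtrsim|a'-a(t)|\,|I_1|/\omega,\]
which shows that $\ell_T(b)\lesssim\omega$. Conversely, by Lemma \ref{lem:perturb}, the attracting cycle survives when $a$ moves by at most $c\omega$. So $\ell_T(b)\asymp\omega$.

Since $f'$ does not depend on $a$, summation by parts gives, for $0<j<p$,
\[\log(f_\lambda^j)'(x_1')=\sum_{i=1}^j\bigl(L_i(y_i)-L_{i-1}(y_i)\bigr)=L_j(y_j)-\sum_{i=1}^{j-1}\bigl(L_i(y_{i+1})-L_i(y_i)\bigr).\]
The last sum is bounded, by \eqref{eq:L} and monotonicity. Thus $(f_\lambda^j)'(x_1')\asymp|I_{j+1}|/|I_1|$. This gives $\Sigma(\lambda)\asymp|I_1|/\omega$ and $D(\lambda)\asymp|I_0|/|I_1|$.
\end{proof}

\section{Unfolding the tip\label{sec:tip}}

\subsection{The third derivative}

Let $f:=f_{\lambda_T}$, let $x_0$ be a point of the parabolic cycle, and let $(I_j)$ be given by Proposition \ref{prop:chain}. On the real axis, $x_0$ is repelling on both sides. Otherwise there would be two cycles of real petals, each attracting both critical points by symmetry. It follows that $x_0$ is the only real fixed point of $G$, since a nearest one would give a second non-repelling cycle.

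By \eqref{eq:sep} and Lemma \ref{lem:perturb}, we have the following property.
\begin{equation}\label{eq:distinct}
\text{\parbox{0.82\textwidth}{If $a$ is moved by at most $c\omega$, distinct fixed points of $G$ within $c|I_0|$ of $x_0$ belong to distinct cycles.}}
\end{equation}

\begin{lemma}\label{lem:third}
We have $G'''(x_0)\asymp|I_0|^{-2}$. Moreover, $x_0$ may be chosen so that $|x_0|\lesssim\delta_T\asymp|I_0|$.
\end{lemma}

\begin{proof}
Let $g_s$ be the return map of $f_s$ in the coordinate $(x-x_0)/|I_0|$. By Lemma \ref{lem:perturb}, $g_s(z)$ is holomorphic and bounded for $|s|<c$ and $z$ within $c$ of the rescaled interval $I_0$, and $\partial_sg_s(0)\asymp1$ at $s=0$. This gives the upper bound on $G'''(x_0)$.

If the lower bound fails, take a limit along a sequence of tongues. The limit $g_0$ is not the identity, because $|I_p|\geq(1+c)|I_0|$. So $g_0(z)=z+\gamma z^m+\cdots$ with $\gamma\neq0$ and $m>3$. Since $z(g_0(z)-z)\geq0$ on $\R$, the integer $m$ is odd, so $m\geq5$. For small complex $s$, the fixed point splits into $m$ points $z_i$, asymptotic to the $m$-th roots of a fixed multiple of $s$. Their multipliers are $1+m\gamma z_i^{m-1}(1+o(1))$. The numbers $z_i^{m-1}$ are asymptotic to the vertices of a regular $m$-gon, which turns with $\arg s$. So for a suitable $s$, three of these fixed points are attracting. By \eqref{eq:distinct}, some map of the family has three attracting cycles, which is impossible.

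Thus $g_0(z)=z+\gamma z^3+O(z^4)$ with $\gamma\asymp1$. For small $\theta>0$, choose the real number $s=O(\theta^3)$ such that $g_s(\theta)=\theta$. Then $g_s(z)-z=\gamma(z^3-\theta^3)+O(\theta^4)$ for $|z|\leq2\theta$. So $\theta$ is repelling, and there are fixed points $\theta\ee^{\pm2\pi\ii/3}+O(\theta^2)$ with multipliers
\begin{equation}\label{eq:mult}
\rho^\pm=1-\tfrac32\gamma\theta^2\bigl(1\pm\ii\sqrt3+O(\theta)\bigr).
\end{equation}
Fix a small $\theta$. We obtain two attracting cycles, whose immediate basins lie in $\HH^\pm$ and contain one critical point each. On the components of these basins, the return map is conjugate to a quadratic Blaschke product with $|\rho^\pm|\leq1-c$. So for some $k<p$ and $n\in\Z$, the critical point $n+\ii\delta_T$ is at bounded hyperbolic distance in $\HH^+$ from the $k$-th point $z_k$ of the upper cycle. By Lemma \ref{lem:perturb}, $\im z_k\asymp|z_k-x_k|\asymp|I_k|$. Hence $|x_k-n|\lesssim\delta_T\asymp|I_k|$, and
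\[G_k'''(x_k)=G'''(x_0)/(f^k)'(x_0)^2\asymp\delta_T^{-2}.\]
We replace $x_0$ by $x_k-n$ and apply the first assertion again.
\end{proof}

\subsection{Two attracting cycles}

From now on, $x_0$ is chosen as in Lemma \ref{lem:third}. For $u\in\R$ and $\delta>0$, set
\[b:=\frac1{\cosh(2\pi\delta)},\qquad a:=\phi(u\delta,b)\qquad\text{and}\qquad g_{u,\delta}(z):=\frac{G_{a,b}(\delta z)}\delta.\]
The map $g_{u,\delta}$ fixes $u$ with multiplier $\rho$. The tip corresponds to $(u_T,\delta_T)$, where $u_T:=x_0/\delta_T$ is bounded, and to a map
\[g_T(z)=z+\gamma(z-u_T)^3+\cdots\quad\text{with}\quad\gamma\asymp1.\]

We choose small constants $R\gg R'\gg r\gg\theta$, in this order. Let $\Delta$ be the disk of center $u_T$ and radius $R$. We take $R$ so small that on the disk of twice this radius, $g_T$ fixes only $u_T$, $g_T'$ is close to $1$, and $g_T'''$ is close to $6\gamma$.

As in \eqref{eq:mult}, the map with $(u,\delta)=(u_T+\theta,\delta_T)$ has two conjugate attracting cycles and a repelling periodic point $\xi:=(u_T+\theta)\delta_T$. For $\sigma=(\sigma_1,\sigma_2)\in\C^2$ with $|\sigma|<2r$, stretch the two cycles with exponents $\sigma_1\pm\ii\sigma_2$. We obtain parameters $(a_\sigma,b_\sigma)$ and conjugacies $\psi_\sigma$, which are real when $\sigma$ is real. Set
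\[\delta_\sigma:=-\ii\psi_\sigma(\ii\delta_T)\quad\text{and}\quad u_\sigma:=\psi_\sigma(\xi)/\delta_\sigma.\]
The map $z\mapsto\psi_\sigma(\delta_Tz)/\delta_\sigma$ fixes $\pm\ii$ and has dilatation $1+O(r)$. So if $r$ and $\theta$ are small, then $u_\sigma$ is as close as we wish to $u_T$, and the rescaled return map of $f_{a_\sigma,b_\sigma}$ is as close as we wish to $g_T$ near $\overline\Delta$.

Let $\sigma$ be real, and fix $\delta=\delta_\sigma$. Parts (1) and (3) of Lemma \ref{lem:perturb} give a regular chain $(I_{j,\sigma})$ for $f_{a_\sigma,b_\sigma}$, with $I_{0,\sigma}=\psi_\sigma(I_0)$ of length comparable to $\delta_\sigma$. Let $\omega_\sigma$ be the associated number, and write $a=a_\sigma+s\omega_\sigma$. By parts (1) and (2), the rescaled return map is bounded for complex $|s|<c$, and its derivative in $s$ at $(z,s)=(u_\sigma,0)$ is comparable to $1$. By the implicit function theorem, $s$ extends to a holomorphic function of $u$ on $\{|u-u_T|<4R'\}$, with $|\partial_us|\asymp|1-\rho|$. So $g_{u,\delta}$ extends to these values of $u$, and remains close to $g_T$.

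In particular, $g_{u,\delta}$ has three fixed points in $\Delta$, and we may write
\[g_{u,\delta}(z)-z=h(z)\bigl((z-z_*)^3+B(z-z_*)+A\bigr)\quad\text{with}\quad|h|\asymp1.\]
Set $w:=u-z_*$, so that
\begin{equation}\label{eq:rho}
\rho-1=h(u)(3w^2+B).
\end{equation}
The coefficients $z_*$ and $B$ are bounded holomorphic functions of $s$ for $|s|<c$. So their derivatives in $u$ are $O(|1-\rho|)$, which is small. We may therefore use $w$ as a coordinate instead of $u$. It vanishes at a point close to $u_T$, and
\begin{equation}\label{eq:B}
|\partial_wB|\lesssim|w|^2+|B|.
\end{equation}
So far, the constants do not depend on $r$ or $\theta$.

\begin{lemma}\label{lem:nonzero}
If $\theta/r$ is small enough, then $|B|>\theta^3$ at $w=0$, $\delta=\delta_{(0,r)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, the attracting multipliers for $\sigma=(0,r)$ satisfy
\[\rho^\pm-1=-\tfrac32\gamma\theta^2\bigl(1\pm\ii(\sqrt3+r)+O(\theta)\bigr).\]
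If the conclusion fails, \eqref{eq:B} and Gronwall's inequality give $|B|\lesssim\theta^3+|w|^3$. At $u=u_\sigma$, the estimate $|\rho^\pm-1|\asymp\theta^2$ then forces $|w|\asymp\theta$. So the two multipliers are $1+3h(u)w^2\bigl(\ee^{\pm2\pi\ii/3}+O(\theta)\bigr)$, with $h(u)w^2>0$. Comparing arguments yields $r\lesssim\theta$.
\end{proof}

We now fix $r$ and $\theta$, and allow constants to depend on them.

\subsection{Extension in the parameter $\delta$}

\begin{lemma}\label{lem:discs}
There is $\eta>0$, depending on $T$, with $\eta\lesssim\delta_T$ and the following property. Let $\sigma^0$ be real with $|\sigma^0|\leq r$. Then $|\delta_{\sigma^0}-\delta_T|\lesssim\eta$. For each real $u$ with $|u-u_{\sigma^0}|\leq c$, there is a holomorphic map $\delta\mapsto\sigma$ on $\{|\delta-\delta_{\sigma^0}|<c\eta\}$, real on the real axis and with values within $r$ of $\sigma^0$, such that $(u_\sigma,\delta_\sigma)=(u,\delta)$.
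\end{lemma}

\begin{proof}
We need two observations. First, if $u_\sigma$ and $\delta_\sigma$ are real, then $\sigma$ is real. Indeed, $b_\sigma$ and $\psi_\sigma(\xi)$ are real. So $a_\sigma$ is real by Corollary \ref{cor:real}, where $N$ consists of the critical orbits and their translates. Complex conjugation then exchanges the critical points, hence the two attracting cycles. So their multipliers are conjugate, which means that $\sigma$ is real.

Second, near a real parameter, both $\sigma$ and $(u,\delta)$ are local coordinates, by Lemma \ref{lem:coords} and \eqref{eq:phi}. For fixed $\delta$, the family $g_{u,\delta}$ is bounded and holomorphic in $u$, and $|\rho^\pm-1|\gtrsim1$. So $|\partial_u\rho^\pm|\lesssim1$, and therefore $|\partial\sigma/\partial u|\lesssim1$.

In particular, the bounded holomorphic function $\sigma\mapsto u_\sigma$ has a differential of norm comparable to $1$ at $\sigma^0$. So there is a real affine function $\nu$ of $\sigma$, vanishing at $\sigma^0$, such that $(u-u_{\sigma^0},\nu)$ are uniformly bi-Lipschitz holomorphic coordinates on a bidisk of some radius $r_1\asymp1$. By the first observation, for real $u$ the function $\nu\mapsto\delta$ is real exactly on the real axis. Let $\eta(u)$ be the modulus of its derivative at $0$. By \S\ref{app:typ}, for $|\nu|\leq r_1/2$ this function varies by $O(\eta(u))$, and $|\partial_\nu\delta|\asymp\eta(u)$ if $\nu$ is real.

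By the second observation, the real level curves of $\delta$ are graphs $\nu(u)$ of bounded slope. Following those through the points $u=u_{\sigma^0}$, $\nu\in\{0,\pm r_1/4\}$, we find that for $|u-u_{\sigma^0}|\leq c$,
\[\eta(u)\asymp\eta(u_{\sigma^0})\quad\text{and}\quad\bigl|\delta|_{\nu=0}-\delta_{\sigma^0}\bigr|\lesssim\eta(u_{\sigma^0})\,|u-u_{\sigma^0}|.\]
So the inverse maps exist, with $\eta(u_{\sigma^0})$ in place of $\eta$. We also see that the differential of $\sigma\mapsto\delta_\sigma$ has norm comparable to $\eta(u_{\sigma^0})$ on a real ball of radius $c$ around $\sigma^0$. A bounded chain of such balls joins $\sigma^0$ to $0$. So all the numbers $\eta(u_{\sigma^0})$ are comparable to the one obtained for $\sigma^0=0$, which we call $\eta$, and $|\delta_{\sigma^0}-\delta_T|\lesssim\eta$. Finally, $\eta\lesssim\delta_T$ because $\delta_\sigma$ never vanishes.
\end{proof}

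Set $v:=(\delta-\delta_T)/\eta$. As $\sigma$ ranges over the real ball of radius $r$, the variable $v$ ranges over an interval $V$ with $[-c,c]\subset V\subset[-C,C]$.

\begin{lemma}\label{lem:extend}
The parameter $a=\phi(u\delta,b)$ extends holomorphically to the domain $\{|u-u_T|<R',\ \dist(v,V)<c\}$. On this domain, $g_{u,\delta}$ remains close to $g_T$ near $\overline\Delta$.
\end{lemma}

\begin{proof}
Fix $\sigma^0$ as in Lemma \ref{lem:discs}, and let $v^0$ be the corresponding value of $v$. For real $u$ within $c$ of $u_{\sigma^0}$, that lemma extends $a$ to the disk $\{|v-v^0|<c\}$, namely as $a_\sigma$. For real $v$ in this disk, we have already extended $a$ to $\{|u-u_T|<4R'\}$. In both cases $g_{u,\delta}$ is close to $g_T$. Apply the cross theorem (\S\ref{app:cross}) to $a$, and to $g_{u,\delta}(z)-g_T(z)$ for each fixed $z$. It gives the result on $\{|u-u_T|<R',\ |v-v^0|<c'\}$. The extensions obtained for different $\sigma^0$ agree at real points, so they glue.
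\end{proof}

\subsection{Uniform transversality}

\begin{proposition}\label{prop:trans}
At the tip $(u,v)=(u_T,0)$, we have $|\partial_v\rho|\asymp1$.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma \ref{lem:extend}. By the same lemma, any sequence of tongues has a subsequence along which $u_T$, $V$ and the families $g_{u,\delta}$, as functions of $(u,v)$, converge. It suffices to prove that $\partial_v\rho(u_T,0)\neq0$ for the limit family.

Consider $B$ as a function of $(w,v)$ for this family. We have $B(0,0)=0$, and $B(0,\cdot)$ does not vanish identically by Lemma \ref{lem:nonzero}. So $B(0,v)=\mu v^k+\cdots$ with $\mu\neq0$ and $k\geq1$. By \eqref{eq:B}, we have $B(w,0)=O(w^3)$ and $\partial_wB(0,v)=O(v^k)$. In view of \eqref{eq:rho}, we must show that $k=1$.

Substitute $w=\eps^kw'$ and $v=\eps^2v'$, with $(w',v')$ in a small bidisk around $(1,0)$, and let $\eps\to0^+$. Then $B/\eps^{2k}\to B':=\mu v'^k$. Let $w'+X$ and $w'+Y$ be the roots of $y^2+w'y+w'^2+B'$. The multipliers $\rho^\pm$ of the two fixed points other than $u$ satisfy
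\[\eps^{-2k}\bigl(\rho^+-1,\rho^--1\bigr)\longrightarrow\gamma\bigl(X(X-Y),Y(Y-X)\bigr).\]
Both limits have negative real part on the bidisk, since they equal $3\gamma\ee^{\mp2\pi\ii/3}$ at its center. The map $(w',B')\mapsto(X,Y)$ is a local isomorphism, and the map $(X,Y)\mapsto\bigl(X(X-Y),Y(Y-X)\bigr)$ has Jacobian $-2(X-Y)^2\neq0$. So the Jacobian of the limit with respect to $(w',v')$ is $v'^{k-1}$ times a nonvanishing function.

Assume $k\geq2$. By Hurwitz's theorem, for a small fixed $\eps$ the Jacobian of $(\rho^+,\rho^-)$ has zeros in the bidisk without vanishing identically, while $0<|\rho^\pm|<1$ there. By Hurwitz's theorem again, the same holds for the tongues far along our sequence. For these tongues, the two fixed points belong to distinct cycles at the center of the bidisk, by \eqref{eq:distinct}. This remains true throughout the bidisk, because a relation $f^j(z^+)=z^-+n$ between simple periodic points holds on an open and closed set. Finally, $(u,v)\mapsto(a,b)$ is a local isomorphism there, since $\rho\neq1$. This contradicts Lemma \ref{lem:coords}.
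\end{proof}

\section{Matching the two parts\label{sec:end}}

\subsection{Slices near the tip}

At the tip, $\rho=1$, $\partial_u\rho=0$, $\partial_u^2\rho=6\gamma\asymp1$ and $|\partial_v\rho|\asymp1$. By Lemma \ref{lem:extend}, $\rho$ is bounded on a complex neighborhood of definite size. So in a real box of definite size around $(u_T,0)$, the function $\rho$ is uniformly convex in $u$, and $\{\rho<1\}$ is a connected region lying on one side of $v=0$. Its section at height $v$ is an interval of length comparable to $|v|^{1/2}$. On this interval, $\max(1-\rho)\asymp|v|$ and $\int(1-\rho)\,{\rm d}u\asymp|v|^{3/2}$.

When $\lambda\in T$ tends to $\lambda_T$, the attracting cycle tends to the parabolic one, which is the only non-repelling cycle. So our region corresponds to parameters in $T$. It thus lies in $\{v<0\}$, and its sections are the intervals $X_b/\delta$. Let $b_1\in(b_T,1)$ be the height corresponding to $v=-c$. For $b\in(b_T,b_1]$ we have $\delta\asymp\delta_T$, and we choose a real $\sigma$ with $|\sigma|\leq r$ and $b_\sigma=b$. By \eqref{eq:phi} and Lemma \ref{lem:perturb}(2),
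\begin{equation}\label{eq:near}
\ell_T(b)=\int_{X_b}\frac{1-\rho}{\partial_aG}\,{\rm d}x\asymp|v|^{3/2}\omega_\sigma\quad\text{and}\quad1-\rho_T(b)\asymp|v|.
\end{equation}

On the connected set $T\cap\{b\leq b_1\}$, the distinguished point is the $l$-th iterate of the point $u\delta\in X_b$, for a fixed $l\in[0,p)$. Lemma \ref{lem:perturb}(2) gives, for every $\lambda\in T$ at height $b$,
\begin{equation}\label{eq:nearsum}
\Sigma(\lambda)\asymp|I_{l+1,\sigma}|/\omega_\sigma\quad\text{and}\quad D(\lambda)\asymp|I_{l,\sigma}|/|I_{l+1,\sigma}|.
\end{equation}

\subsection{Comparing the scales}

\begin{lemma}\label{lem:scales}
There is $t_*<1$, independent of $T$, such that every height in $[b_1,1]$ equals $b(t)$ for some $t\in[0,t_*]$. Moreover, for real $\sigma$ with $|\sigma|\leq r$ and $b_\sigma\in(b_T,b_1]$,
\[\eta\asymp d_T\asymp\delta_T\asymp|I_{l,\sigma}|\quad\text{and}\quad|I_{l+1,\sigma}|\asymp\delta_T^3.\]
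\end{lemma}

\begin{proof}
The axis goes from the center to the tip. Let $t_1$ be the largest $t$ with $b(t)=b_1$. At the parameter $\lambda(t_1)$, let $J$ be the real immediate basin of the point $u\delta$. It contains $X_{b_1}$. It is contained in $\delta\Delta$, because $g_{u,\delta}$ is close to $g_T$. So $|J|\asymp\delta_T$. Since $g_{u,\delta}'''\gtrsim1$ on $J/\delta$, we have $\max_J|G-\id|\gtrsim|J|$. By \eqref{eq:move}, $t_1\leq t_*$ for a constant $t_*\in[1/2,1)$. This proves the first assertion.

For $t\in[t_*,1)$ we have $b(t)\in(b_T,b_1]$, so that $\delta(t)\asymp\delta_T$ and $|\delta(t)-\delta_T|\lesssim\eta$. Lemma \ref{lem:normal} gives $d_T\asymp\delta(t_*)\asymp\delta_T$. If $\eta/d_T$ tended to $0$ along a sequence of tongues, a limit of the normal family $\delta(t)/d_T$ would be constant on $[t_*,1)$, hence on $\mathcal D$. But its derivative at $0$ is $1$. So $\eta\asymp d_T$.

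Take $\sigma$ with $b_\sigma=b_1$. By Lemma \ref{lem:perturb}, the interval $f_{\lambda(t_1)}^l(J)$ has length comparable to $|I_{l,\sigma}|$, and lies within $O(|I_{l,\sigma}|)$ of $I_{l,\sigma}$. It is the real immediate basin of the distinguished point. So by Proposition \ref{prop:deep}, $I_{l,\sigma}$ has length comparable to $\delta_\sigma$ and lies within $O(\delta_\sigma)$ of an integer $n$. This property passes to any other real $\sigma'$. Indeed, the uniformly quasiconformal map $\psi_{\sigma'}\circ\psi_\sigma^{-1}$ sends $I_{l,\sigma}$ to $I_{l,\sigma'}$, and $n\pm\ii\delta_\sigma$ to $n\pm\ii\delta_{\sigma'}$. The last estimate follows from \eqref{eq:step}.
\end{proof}

\subsection{Completion of the proof}

We claim that for all $\lambda=(a,b)\in T$,
\begin{equation}\label{eq:final}
\ell_T(b)\,\Sigma(\lambda)\asymp(b-b_T)^{3/2},\qquad D(\lambda)\asymp\frac1{1-b_T},\qquad1-\rho_T(b)\asymp\frac{b-b_T}{1-b_T}.
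\end{equation}
Recall that $1-b_T\asymp\delta_T^2$. If $b\leq b_1$, then $b-b_T\asymp\delta_T\eta|v|\asymp\delta_T^2|v|$, and \eqref{eq:final} follows from \eqref{eq:near}, \eqref{eq:nearsum} and Lemma \ref{lem:scales}. If $b\geq b_1$, then $b-b_T\asymp1-b_T\asymp d_T^2$ and $\rho_T(b)\leq t_*^2$. In this case \eqref{eq:final} follows from Proposition \ref{prop:deep}.

Set
\[a_T:=\frac{a^++a^-}2\quad\text{and}\quad\kappa_T(b):=\frac{2(b-b_T)^{3/2}}{\ell_T(b)}.\]
Then $T=\{\alpha^2<\beta^3,\ b\leq1\}$, and \eqref{eq:final} gives the three estimates of the theorem.

It remains to check analyticity. Near each $b\in(b_T,1]$, the functions $a^\pm$ are analytic by the implicit function theorem, since the parabolic points are double zeros and $\partial_aG\neq0$. Near the tip, the curve $\{\rho=1\}$ is an analytic graph over $u$, on which $b$ has a non-degenerate minimum. So it has an analytic parameter $y$ with $b-b_T=y^2$. Along this curve, $a$ is an analytic function of $y$. Its even part is $a_T$, which is therefore analytic in $b$. Its odd part is $\pm\ell_T/2$, which vanishes to order exactly $3$ by \eqref{eq:final}, because $\Sigma$ has a positive finite limit at the tip. So $\kappa_T$ is analytic and positive at $b_T$. Theorem \ref{theo:main} is proved.

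\appendix

\section{Classical tools\label{sec:app}}

\subsection{The Koebe principle\label{app:koebe}}

If $J\subset J'$ are intervals and $J'\smallsetminus J$ has components $L$ and $R$, their cross-ratio is $|J||J'|/(|L||R|)$. Diffeomorphisms with negative Schwarzian derivative increase cross-ratios. Any $C^2$ diffeomorphism $h$ multiplies them by at least $\exp\bigl(-2\int_{J'}|h''/h'|\bigr)$.

Assume that an increasing diffeomorphism $h$ of $\hat I$ multiplies all cross-ratios by at least $c_1>0$, and that $h(\hat I)\supset h(I)^{[c_2]}\cap\R$ for some $I\subset\hat I$. Then $\max_Ih'/\min_Ih'$ is bounded in terms of $c_1$ and $c_2$. See \cite[\S IV.1]{MS}.

\subsection{Typically real functions\label{app:typ}}

Let $h$ be holomorphic in $\DD$, and real exactly on the real axis. Then $h'(0)\neq0$, and there is a probability measure $m$ on $[-1,1]$ such that
\[h(z)=h(0)+h'(0)\int\frac z{1-2xz+z^2}\,{\rm d}m(x).\]
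This goes back to Rogosinski and Robertson; see \cite[Chapter 2]{Du}. Consequently, for $|z|\leq1/2$ we have $|h(z)-h(0)|\leq2|h'(0)|$, and $h'(z)/h'(0)\asymp1$ if $z$ is real.

\subsection{The cross theorem\label{app:cross}}

For $i=1,2$, let $E_i$ be a segment in a disk $D_i$. Let $h_i$ be the continuous function which equals $0$ on $E_i$, equals $1$ on $\partial D_i$, and is harmonic in between. Consider a function on $(D_1\times E_2)\cup(E_1\times D_2)$ which is holomorphic on $D_1\times\{v\}$ for each $v\in E_2$, and on $\{u\}\times D_2$ for each $u\in E_1$. Then it extends holomorphically to $\{h_1(u)+h_2(v)<1\}$, and the supremum of its modulus does not increase. This goes back to Bernstein and Siciak; see \cite{S,JP}.

\end{document}
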